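# Arbitrary interfacial temperature profiles induced by resonant localized phonons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of multi-segment chains show a negative temperature gradient and an over-cooled interface, both attributed to localized phonon modes. In a harmonic chain the over-cooling can only be transient. We prove that with weak quartic anharmonicity it can be stationary, and that localized modes can then produce any temperature profile. Given two different bath temperatures and any positive continuous curve joining them, we construct a nearest-neighbor chain, thermostatted only at its ends, whose steady kinetic temperature follows that curve to any prescribed accuracy. Five particles suffice to bring one site arbitrarily close to zero temperature, or to make it arbitrarily hot. The result holds in the steady state for any positive quartic coupling between neighbors, and for exponentially long times in the pure $\phi^4$ chain. The temperatures of the localized modes are obtained in closed form from an entropy inequality.

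## I. INTRODUCTION

Heat crossing the contact between two materials produces a temperature jump, which defines the Kapitza resistance [1]. When the contact is resolved into atoms, the jump becomes a profile, and this profile need not be monotone. Gradients opposed to the heat flow occur already near the ends of the uniform harmonic chain [2], in chains of alternating masses [3], and in small harmonic networks [4].

Cao and He found such a gradient at the interface of harmonic and $\phi^4$ chains [5]. Liu and He traced it numerically to phonon modes localized at the interface [6]. In their harmonic simulations these modes stay empty, and the interface is "over-cooled" below the cold bath. With moderate anharmonicity the modes are excited and a weaker inversion remains. With strong anharmonicity the inversion disappears. Gendelman and Paul later observed a similar dip at a light isotope and saw it destroyed by Fermi-Pasta-Ulam (FPU) nonlinearity [7].

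These studies suggest that anharmonicity heals the anomaly. They do not determine the temperature that a localized mode finally reaches, or how large a stationary anomaly can be. Overshooting profiles are known in chains with mechanical forcing [8] or with a second exact conservation law [9]. To our knowledge, it has not been shown that a quartic chain driven only by two Langevin baths at its ends can have a steady temperature outside the interval between the bath temperatures.

In this paper we prove that it can, and that every positive continuous profile joining the two bath temperatures can be approximated. Four-phonon resonances connect the localized modes to one mode of each lead. The localized modes then settle at temperatures fixed by the resonance conditions, and these can be placed anywhere in $(0,\infty)$.

The physical principle is that of virtual temperatures and absorption refrigerators [10–12], which require nonlinearity [13]. We also use resonant stochastic averaging [14] and the high-energy scaling of Refs. [15,16]. What we add is a moment bound uniform in the weak-coupling limit, a thermalization result for modes almost decoupled from the baths, and a chain that realizes any prescribed profile.

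Section II defines the model and derives its weak-coupling limit. Section III states and proves the main theorem and gives a five-particle example. Section IV summarizes the results and their limitations.

## II. MODEL AND METHODS

We consider $N$ particles with fixed ends, $x_0=x_{N+1}=0$, and Hamiltonian

$$H=\sum_{n=1}^N\frac{p_n^2}{2m_n}+V_2(x)+\varepsilon V_4(x),\tag{1}$$

$$V_2=\frac12\sum_{n=0}^N k_n(x_{n+1}-x_n)^2+\frac12\sum_{n=1}^N\nu_nx_n^2,\qquad V_4=\frac\lambda4\sum_{n=1}^Nx_n^4+\frac\beta4\sum_{n=0}^N(x_{n+1}-x_n)^4 .$$

Here $k_n>0$, $\nu_n\ge0$ and $m_1=m_N=1$. The coefficients $\lambda,\beta\ge0$ are uniform along the chain, and $\lambda+\beta>0$ unless stated otherwise. The $\phi^4$ chain is the case $\beta=0$, and the FPU-$\beta$ chain is the case $\lambda=0$.

Particles $1$ and $N$ are coupled to Langevin baths with friction $\varepsilon\gamma>0$ and temperatures $T_L,T_R>0$, with $k_B=1$. The generator is

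$$\mathcal L=\mathcal X_H+\varepsilon\gamma\mathcal B,\qquad \mathcal B=T_L\partial_{p_1}^2-p_1\partial_{p_1}+T_R\partial_{p_N}^2-p_N\partial_{p_N},\tag{2}$$

where $\mathcal X_F$ is the derivative along the Hamiltonian flow of $F$.

We write $\mu(f)=\int f\,d\mu$. The local temperature is $T_n=\mu_\varepsilon(p_n^2/m_n)$, where $\mu_\varepsilon$ is defined as follows.

- **If $\beta>0$,** $\mu_\varepsilon$ is the steady state.
- **If $\beta=0$,** $\mu_\varepsilon$ is the law of the chain started from rest and averaged over $0\le t\le t_\varepsilon$. Any choice with $\varepsilon t_\varepsilon\to\infty$ and $t_\varepsilon\le e^{c_0/\varepsilon}$ is allowed. The constant $c_0>0$ depends on the chain and is fixed in Lemma 1.

The second convention avoids the high-energy breathers of the pure $\phi^4$ chain [17].

A Hamiltonian system with Langevin baths has at most one steady state if $H$ has compact level sets, $e^{-H}$ is integrable, and Hörmander's bracket condition holds (Ref. [16], Sec. 3). The bracket condition holds here because $\partial^2H/\partial x_n\partial x_{n+1}$ never vanishes.

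### A. Uniform moment bound

**Lemma 1.** *Fix all parameters except $\varepsilon$. If $\beta>0$, a steady state exists for small $\varepsilon$. In both cases above, $\mu_\varepsilon(H^2)$ stays bounded as $\varepsilon\to0$, and $\mu_\varepsilon(\mathcal Lf)=o(\varepsilon)$ for all $f\in C_c^\infty$.*

*Proof.* Let $E=1+H$, and let $s\in(0,1]$ solve $s+\varepsilon Es^2=1$. Put $Z=(X,P)=(x/\sqrt{sE},\,p/\sqrt E)$. Then

$$H=E\,h_s(Z),\qquad h_s=\sum_n\frac{P_n^2}{2m_n}+sV_2(X)+(1-s)V_4(X).$$

In the time $u=t/\sqrt s$, the flow of $H$ becomes the flow $\Phi^s_u$ of $h_s$. The set $\{(s,Z):0\le s\le1,\ h_s(Z)\le1\}$ is compact. With $D=P_1^2+P_N^2$, define the smooth functions

$$\bar D(s,Z)=\int_0^1D(\Phi_u^sZ)\,du,\qquad g(s,Z)=\int_0^1(1-u)\,D(\Phi_u^sZ)\,du .$$

Set $G=E\sqrt s\,g(s,Z)$. Integration by parts in $u$ gives $\mathcal X_HG=E\bar D-p_1^2-p_N^2$. Hence $W=E-\varepsilon\gamma G$ satisfies

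$$\mathcal LW=\varepsilon\gamma\,(T_L+T_R-E\bar D)-\varepsilon^2\gamma^2\mathcal BG.\tag{3}$$

Since $E\,ds/dE=-s(1-s)/(2-s)$, the operator $\sqrt E\,\partial_{p_n}$ maps smooth functions of $(s,Z)$ to smooth functions of $(s,Z)$. It also multiplies any power of $E$ or $s$ by such a function. Compactness therefore gives

$$|\partial_{p_n}^kG|\le CE^{1-k/2}\qquad(k=0,1,2),$$

with $C$ independent of $\varepsilon$. In particular, $|\mathcal BG|\le CE$, and $E/2\le W\le2E$ for small $\varepsilon$.

Next we bound $\bar D$ from below. Let $s\in[0,1]$ if $\beta>0$, and let $s\in[1/2,1]$ if $\beta=0$. The latter range means $\varepsilon E\le2$. Every bond force $r\mapsto sk_nr+(1-s)\beta r^3$ is then strictly increasing.

If $\bar D=0$, particle 1 is at rest for $0\le u\le1$. Its force balance shows that particle 2 is at rest, and by induction so are all particles. The only equilibrium is the origin, because $U=sV_2+(1-s)V_4$ obeys $X\cdot\nabla U\ge2U$. By compactness, $\bar D\ge c>0$ whenever $1/2\le h_s\le1$, that is, whenever $E\ge2$.

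Equation (3) now gives $\mathcal LW\le\varepsilon(C-c'E)$ for small $\varepsilon$. Since $(\partial_{p_n}W)^2\le CE$, there is an $\alpha>0$, independent of $\varepsilon$, such that

$$\mathcal Le^{\alpha W}\le\varepsilon\,(C-e^{\alpha W}).\tag{4}$$

For $\beta>0$ this holds everywhere. The standard Lyapunov argument gives a steady state with $\mu_\varepsilon(e^{\alpha W})\le C$ and $\mu_\varepsilon(\mathcal Lf)=0$.

For $\beta=0$, Eq. (4) holds until the time $t_*$ at which $\varepsilon E$ first reaches $2$. Dynkin's formula gives

$$\big\langle e^{\alpha W(t\wedge t_*)}\big\rangle+\varepsilon\Big\langle\int_0^{t\wedge t_*}e^{\alpha W}dt'\Big\rangle\le C(1+\varepsilon t).$$

Thus times before $t_*$ make a bounded contribution to $\mu_\varepsilon(H^2)$, and $\mathrm{Prob}(t_*\le t)\le C(1+\varepsilon t)e^{-\alpha/\varepsilon}$.

The global inequality $\mathcal LE^k\le C_kE^{k-1}$ gives $\langle E(t)^4\rangle\le C(1+t)^4$. By the Cauchy–Schwarz inequality, times after $t_*$ contribute at most $C(1+t_\varepsilon)^{5/2}e^{-\alpha/(2\varepsilon)}$. This tends to zero for $c_0=\alpha/6$. Finally, $|\mu_\varepsilon(\mathcal Lf)|\le2\|f\|_\infty/t_\varepsilon=o(\varepsilon)$. ∎

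### B. Normal modes and the effective equation

Let $\mathbf K$ be the Hessian of $V_2$ and $\mathbf M$ the mass matrix. The matrix $\mathbf J=\mathbf M^{-1/2}\mathbf K\mathbf M^{-1/2}$ is tridiagonal with nonzero off-diagonal elements. Its eigenvalues $\omega_j^2$ are therefore simple, and none of its orthonormal eigenvectors $\varphi_j$ vanishes at the first or last site. Define

$$Q_j=\sum_n\varphi_j(n)\sqrt{m_n}\,x_n,\qquad \Pi_j=\sum_n\frac{\varphi_j(n)\,p_n}{\sqrt{m_n}},\qquad a_j=\frac{\omega_jQ_j+i\Pi_j}{\sqrt{2\omega_j}} .$$

With $I_j=|a_j|^2$, the harmonic energy is $H_2=\sum_j\omega_jI_j$. The baths give mode $j$ a damping rate $\Gamma_j$ and a temperature $\tau_j$:

$$\Gamma_j=\gamma\big[\varphi_j(1)^2+\varphi_j(N)^2\big],\qquad \tau_j=\frac{\varphi_j(1)^2T_L+\varphi_j(N)^2T_R}{\varphi_j(1)^2+\varphi_j(N)^2},\qquad b_j=\frac{\omega_j}{\tau_j}.\tag{5}$$

Let $R$ be the time average of $V_4$ along the harmonic flow $a_j\mapsto e^{-i\omega_jt}a_j$. It consists of the monomials of $V_4$ whose signed frequencies add up to zero.

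A *resonance* is an integer vector $r$ with $\sum_j|r_j|\le4$ and $r\cdot\omega=0$. If $c\cdot r=0$ for every resonance, the flow of $R$ conserves $\sum_jc_jI_j$.

Write $u_j=(\operatorname{Re}a_j,\operatorname{Im}a_j)$, and let $\nabla_j$ be the gradient in $u_j$. The effective generator is

$$\bar{\mathcal L}=\mathcal X_R+\sum_j\Gamma_j\mathcal O_j,\qquad \mathcal O_j=\frac{1}{4b_j}\nabla_j^2-\frac12u_j\cdot\nabla_j.\tag{6}$$

An *effective steady state* is a probability measure $\mu$ with $\mu(H_2)<\infty$ and $\mu(\bar{\mathcal L}f)=0$ for all $f\in C_c^\infty$.

**Lemma 2.** *Every sequence $\varepsilon\to0$ has a subsequence along which $\mu_\varepsilon$ converges to an effective steady state $\mu$, and*

$$T_n\to\sum_j\varphi_j(n)^2\,\omega_j\,\mu(I_j).\tag{7}$$

*Proof.* This is resonant averaging [14], and we give the short argument. By Lemma 1, a subsequence converges weakly to some $\mu$, together with all quadratic moments. Write $\mathcal L=\mathcal X_{H_2}+\varepsilon\mathcal M$, with $\mathcal M=\mathcal X_{V_4}+\gamma\mathcal B$.

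Letting $\varepsilon\to0$ gives $\mu(\mathcal X_{H_2}f)=0$, so $\mu$ is invariant under the harmonic flow. As the frequencies are distinct, $\mu(\Pi_j\Pi_k)=\delta_{jk}\,\omega_j\mu(I_j)$. This proves Eq. (7).

If $f\in C_c^\infty$ is itself invariant under the harmonic flow, Lemma 1 gives $\mu(\mathcal Mf)=0$. We may then conjugate $\mathcal M$ by that flow and average over time. The operator $\mathcal X_{V_4}$ averages to $\mathcal X_R$. In $\mathcal B$, terms with two different modes average to zero, while

$$\Pi_j\partial_{\Pi_j}\to\tfrac12u_j\cdot\nabla_j,\qquad \partial^2_{\Pi_j}\to\frac{\nabla_j^2}{4\omega_j}.$$

The average of $\mathcal M$ is thus $\bar{\mathcal L}$, and $\mu(\bar{\mathcal L}f)=0$. A general $f$ may be replaced by its time average, because $\bar{\mathcal L}$ commutes with the flow and $\mu$ is invariant. ∎

### C. Entropy inequality

Since $\bar{\mathcal L}$ is elliptic, an effective steady state has a smooth positive density $\rho$. The Fisher information of mode $j$ is

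$$F_j=\int\frac{|\nabla_j\rho|^2}{4\rho}.$$

**Lemma 3.** *If $b^*\cdot r=0$ for every resonance $r$, then every effective steady state has finite $F_j$ and satisfies*

$$\sum_j\Gamma_j\Xi_j\le0,\qquad \Xi_j=\frac{F_j-b_j^*}{b_j}+b_j^*\mu(I_j)-1.\tag{8}$$

*Proof.* Let $\chi_\Lambda=\chi(H_2/\Lambda)$, where $\chi\ge0$ is a smooth cutoff equal to $1$ near zero. Then $\mathcal X_R\chi_\Lambda=0$. Hence $\bar{\mathcal L}\chi_\Lambda$ is uniformly bounded and tends to zero pointwise as $\Lambda\to\infty$.

The function $S=\sum_jb_j^*I_j$ is conserved by $\mathcal X_R$, and $\mathcal O_jI_j=1/b_j-I_j$. Testing stationarity with $\chi_\Lambda S$ and letting $\Lambda\to\infty$ gives

$$\sum_j\Gamma_jb_j^*\big[\mu(I_j)-1/b_j\big]=0.\tag{9}$$

Next choose $\psi$ with $\psi(0)=\psi'(0)=0$ and $\psi''(y)=\zeta(y)/y$, where $0\le\zeta\le1$ is smooth with compact support in $(0,\infty)$. Then $\psi(\rho)$ is integrable and $\rho\psi'(\rho)-\psi(\rho)\le\rho$. The stationary equation $\bar{\mathcal L}^\dagger\rho=0$ implies

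$$\bar{\mathcal L}^\dagger\psi(\rho)=\sum_j\Gamma_j\Big[\frac{\psi''(\rho)|\nabla_j\rho|^2}{4b_j}-\rho\psi'(\rho)+\psi(\rho)\Big].$$

Integrate against $\chi_\Lambda$, let $\Lambda\to\infty$, and then let $\zeta\uparrow1$. The result is $\sum_j\Gamma_j(F_j/b_j-1)\le0$, a standard type of bound for stationary diffusions [18]. Adding Eq. (9) gives Eq. (8). ∎

## III. RESULTS AND DISCUSSIONS

### A. The harmonic chain

We first recall why stationary over-cooling needs anharmonicity. Let $\lambda=\beta=0$, with any friction. The stationary motion is the sum of independent linear responses to the two noises. Hence $T_n=w_nT_L+w_n'T_R$, with weights $w_n,w_n'\ge0$ that do not depend on the temperatures. Equipartition at $T_L=T_R$ gives $w_n+w_n'=1$, so

$$\min(T_L,T_R)\le T_n\le T_{\max}:=\max(T_L,T_R).\tag{10}$$

The harmonic dips below the cold bath in Refs. [6,7] must therefore be transients. They can be very long. Starting from rest, the covariance increases to its stationary value, so $\langle p_1^2\rangle,\langle p_N^2\rangle\le T_{\max}$ at all times. Duhamel's formula for mode $j$ then gives

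$$\langle\Pi_j(t)^2\rangle^{1/2}\le\big(|\varphi_j(1)|+|\varphi_j(N)|\big)\,T_{\max}^{1/2}\big(\varepsilon\gamma t+\sqrt{2\varepsilon\gamma t}\big).$$

For a mode outside the phonon band, the prefactor is exponentially small in the length of the uniform leads. Such a mode takes exponentially long to fill.

If $r=0$ is the only resonance, Eq. (9) gives $\omega_j\mu(I_j)=\tau_j$ for every mode. The bound (10) then survives in the weakly anharmonic limit. Resonances remove it completely.

### B. Main result

We divide the chain into a left lead of $M$ sites, an interface of $N_c$ sites, and a right lead of $M$ sites.

**Theorem.** *Fix $T_L\ne T_R$, $\gamma>0$, $\delta>0$, and $\lambda,\beta\ge0$ not both zero. Let $\Theta:[0,1]\to(0,\infty)$ be continuous, with $\Theta(0)=T_L$ and $\Theta(1)=T_R$. For every sufficiently large $N_c$ and every $M\ge1$ there are positive constants $k_n,\nu_n,m_n$ such that, for all sufficiently small $\varepsilon$,*

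$$|T_{M+i}-\Theta(i/N_c)|<\delta\qquad(1\le i\le N_c).\tag{11}$$

*Moreover, $|T_n-T_L|<\delta$ throughout the left lead and $|T_n-T_R|<\delta$ throughout the right lead.*

*All masses equal $1$ except $m_{M+1}$, which can be taken arbitrarily close to $1$. Each lead is homogeneous, apart from the pinning constant of its site adjoining the interface.*

The proof has three steps. We determine the temperatures of almost undamped modes, build a chain containing such modes, and then choose their frequencies.

### C. Thermalization of dark modes

Consider a sequence of effective generators (6) on a fixed number of modes, indexed by $\eta\to0$, each with distinct frequencies. Split the modes into *bright* and *dark* ones, and assume the following.

1. The coefficients of $R$ converge to those of a polynomial $R_0$, and all $b_j$ have positive limits. The rate $\Gamma_j$ has a positive limit for bright modes. The ratio $\Gamma_j/\eta^2$ has a positive limit for dark modes.
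2. There are numbers $b_j^*(\eta)$ with positive limits such that $b_j^*=b_j$ for bright modes and $b^*\cdot r=0$ for every resonance $r$.
3. The dark modes can be ordered so that each occurs once in some monomial of $R_0$ with nonzero coefficient, whose other three factors belong to bright modes or earlier dark modes.

**Proposition 1.** *Under these assumptions, any sequence of effective steady states satisfies $\mu(I_j)-1/b_j^*\to0$ for every $j$.*

*Proof.* Integration by parts gives $\int u_j\cdot\nabla_j\rho=-2$, and hence $F_j\,\mu(I_j)\ge1$. For a bright mode it follows that

$$\Xi_j=\frac1{b_j}\int\frac{|\nabla_j\rho+2b_ju_j\rho|^2}{4\rho}\ \ge\ \frac{[b_j\mu(I_j)-1]^2}{b_j\mu(I_j)}.\tag{12}$$

For a dark mode, $\Xi_j\ge b_j^*\mu(I_j)-C$. Equation (8) therefore shows that the mean actions of the dark modes are bounded, and that $\Xi_j=O(\eta^2)$ for the bright modes. By Eq. (12), the claim holds for the bright modes. The measures are also tight. Let $\mu_0$ be a limit point, and let $b_j^*$ and $S=\sum_jb_j^*I_j$ stand for their limits when applied to $\mu_0$.

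For a bright mode and $f\in C_c^\infty$, the Cauchy–Schwarz inequality gives

$$|\mu(\nabla_jf-2b_ju_jf)|\le2\|f\|_\infty\sqrt{b_j\Xi_j}\to0.$$

The distribution $h=e^S\mu_0$ thus satisfies $\nabla_jh=0$, and $\mu_0(\mathcal O_jf)=0$. Because the dark rates tend to zero, the limit of the stationary equation reduces to $\mathcal X_{R_0}\mu_0=0$. Since $\mathcal X_{R_0}S=0$, we obtain $\mathcal X_{R_0}h=0$.

Let $\partial$ be one of the derivatives $\partial/\partial a_j$ or $\partial/\partial\bar a_j$, and note that $[\partial,\mathcal X_F]=\mathcal X_{\partial F}$. If both $\partial$ and $\mathcal X_F$ annihilate $h$, so does $\mathcal X_{\partial F}$.

Take the first dark mode $l$ in assumption 3, and differentiate $R_0$ with respect to the other three factors of its monomial. For $\eta>0$, three signed frequencies determine the fourth in a resonant monomial. The third derivative is therefore a multiple of the single variable $a_l$ or $\bar a_l$. This remains true in the limit, where the multiple is nonzero. As $h$ is real, $\nabla_lh=0$.

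Repeating the argument for each dark mode shows that $h$ is constant. Hence

$$\mu_0\propto\exp\Big(-\sum_jb_j^*I_j\Big).\tag{13}$$

It remains to prove convergence of the dark mean actions. Weak convergence to (13) gives

$$\liminf\,[\,b_j^*\mu(I_j)-1\,]\ge0.$$

Also, $F_j\ge\mu(\nabla_j\cdot w-|w|^2)$ for every smooth vector field $w$ with compact support. Passing to the limit and then letting $w$ approximate $b_j^*u_j$ gives

$$\liminf\,(F_j-b_j^*)\ge0.$$

Both parts of each dark $\Xi_j$ thus have nonnegative lower limits. On the other hand, Eqs. (8) and (12) give $\sum_{\rm dark}(\Gamma_j/\eta^2)\,\Xi_j\le0$, and the weights have positive limits. Every part must therefore tend to zero. ∎

### D. Construction of the interface

Fix an irrational $\Omega>0$. To each $v=(v_1,v_2)\in\mathbb Z^2$ assign

$$\omega_v=v_1+v_2\Omega,\qquad T_v^*=\frac{v_1+v_2\Omega}{v_1/T_L+v_2\Omega/T_R}.\tag{14}$$

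The vectors $A=(1,0)$ and $B=(0,1)$ have $T_A^*=T_L$ and $T_B^*=T_R$. A finite list of distinct vectors is *admissible* if it has these three properties.

- It begins with $A,B$.
- The numerator and denominator of $T_v^*$ in Eq. (14) are positive for every member.
- Every later member equals $\pm v'\pm v''\pm v'''$ for some earlier members, with repetitions allowed.

**Proposition 2.** *Assign the members of an admissible list to the sites of the interface, one per site and in any order. For every $M\ge1$ and $\delta>0$ there is a chain of the form described in the Theorem with the following property. For small $\varepsilon$, the site carrying $v$ has temperature within $\delta$ of $T_v^*$, and each lead is within $\delta$ of its bath temperature.*

*Proof.* We construct $\mathbf J$ first and choose the masses afterwards.

*Leads.* Put

$$c_l=2\cos\frac{\pi}{M+1}-2\cos\frac{\pi l}{M+1}\qquad(1\le l\le M).$$

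Choose $0<k_L<1/4$ and $0<k_R<\Omega^2/4$ so that the numbers

$$1,\qquad\Omega,\qquad\sqrt{1+k_Lc_l},\qquad\sqrt{\Omega^2+k_Rc_l}\qquad(2\le l\le M)\tag{15}$$

are rationally independent. Almost every choice works. Indeed, the square roots belonging to one lead have distinct branch points as functions of its spring constant. No nontrivial integer relation can therefore hold identically in $(k_L,k_R)$.

*Blocks.* The interfacial block has off-diagonal elements $-\sigma$ and diagonal element $d_v$ at the site carrying $v$. The vector $d$ ranges over the box $|d_v-\omega_v^2|\le3\sigma$. We take $\sigma$ small compared with all squared frequencies in Eqs. (14) and (15), and with the gaps between distinct ones.

This block has one eigenvalue $\Lambda_v^c(d)$ within $2\sigma$ of each $d_v$. The corresponding eigenvector $\varphi_v^c$ has weight $1-O(\sigma^2)$ on the site carrying $v$, uniformly in $d$.

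The left block is the $M\times M$ tridiagonal matrix with constant diagonal, off-diagonal elements $-k_L$, and lowest eigenvalue $\Lambda_A^c(d)$. Its eigenvalues are $\Lambda_A^c+k_Lc_l$. The right block is defined in the same way from $k_R$ and $\Lambda_B^c(d)$. Let $\psi_A$ and $\psi_B$ be the lowest eigenvectors of these two blocks.

*Links.* Join the blocks by the off-diagonal elements $-\eta$ on the left and $-\kappa\eta$ on the right, where $0<\kappa\le1$ and $0<\eta\le\sigma$. This defines $\mathbf J$.

By first-order degenerate perturbation theory, the double eigenvalue $\Lambda_A^c$ splits into two modes $A_\pm$. Their eigenvectors are $(\psi_A\pm\varphi_A^c)/\sqrt2+O(\eta)$, with signs chosen so that $A_+$ is the higher mode. The eigenvalue $\Lambda_B^c$ splits into $B_\pm$ in the same way. The frequency splittings are

$$\Delta_A=\frac{\eta\,|\psi_A(M)\,\varphi_A^c(M+1)|}{\sqrt{\Lambda_A^c}}+O(\eta^2),$$

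$$\Delta_B=\frac{\kappa\eta\,|\psi_B(M+N_c+1)\,\varphi_B^c(M+N_c)|}{\sqrt{\Lambda_B^c}}+O(\eta^2).$$

The eigenvector components here are end components of their blocks, so they are bounded away from zero on the box. We can therefore fix $\kappa$ so that $0<\Delta_B<\Delta_A/5$ for all $d$ and all small $\eta$.

*Tuning.* Let $\Lambda_v(d)$ be the eigenvalue of $\mathbf J$ near $\Lambda_v^c(d)$, taking the higher one for $v=A,B$. It is continuous in $d$, and

$$|\Lambda_v-d_v|\le2\sigma+\eta\le3\sigma.$$

The map $d_v\mapsto d_v-\Lambda_v(d)+\omega_v^2$ thus sends the box into itself. By Brouwer's theorem there is a point $d(\eta)$ at which $\Lambda_v=\omega_v^2$ exactly, for every $v$.

Choose a sequence $\eta\to0$ along which $d(\eta)$ and all eigenvectors converge. From now on, the labels $A$ and $B$ refer to the modes $A_+$ and $B_+$. The modes labeled by the other members of the list are dark, and all remaining modes are bright. We check the three assumptions of Proposition 1.

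*Damping (assumption 1).* In the limit, each bright mode has nonzero amplitude at exactly one bath. Hence $\Gamma_j$ has a positive limit, and $\tau_j$ tends to the temperature of that bath.

For a dark mode $v$, the eigenvalue equation on the left block $\mathbf J_L$ gives

$$\varphi_v(1)=\eta\,\big[(\mathbf J_L-\omega_v^2)^{-1}\big]_{1M}\,\varphi_v(M+1).$$

The corner element equals $k_L^{M-1}/\det(\mathbf J_L-\omega_v^2)$ and has a finite nonzero limit. The factor $\varphi_v(M+1)$ tends to an end component of $\varphi_v^c$, which is also nonzero. The same argument applies on the right. Thus $\Gamma_v/\eta^2$ and $b_v$ have positive limits. The coefficients of $V_4$ converge, and after passing to a subsequence the set of resonances does not depend on $\eta$. Hence $R$ converges.

*Resonances (assumption 2).* A resonance $r$ along the sequence is also a resonance of the limiting frequencies. By the independence of the numbers (15), $r$ vanishes on the lead modes with $l\ge2$.

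The frequencies of $A_-$ and $B_-$ are $1-\Delta_A$ and $\Omega-\Delta_B$. Subtracting the limiting relation from the exact one gives

$$r_{A_-}\Delta_A+r_{B_-}\Delta_B=0.$$

As $|r_{B_-}|\le4$ and $\Delta_B<\Delta_A/5$, both integers vanish. What remains is $\sum_vr_v\omega_v=0$. Since $\Omega$ is irrational, this means $\sum_vr_vv=0$.

Assumption 2 therefore holds with $b_j^*=b_j$ on the bright modes and

$$b_v^*=v_1b_{A_+}+v_2b_{B_+}\ \longrightarrow\ \frac{v_1}{T_L}+\frac{v_2\Omega}{T_R}>0$$

on the dark modes.

*Couplings (assumption 3).* Each defining relation $v=\pm v'\pm v''\pm v'''$ of the list gives a resonant monomial in which $v$ occurs once. Put $e_j(n)=\varphi_j(n)/\sqrt{m_n}$, with $e_j(0)=e_j(N+1)=0$. Up to a positive factor, the coefficient of this monomial is

$$\lambda\sum_n\prod_je_j(n)+\beta\sum_n\prod_j\big[e_j(n+1)-e_j(n)\big],\tag{16}$$

where the products run over the four modes.

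Set all masses equal to $1$ except $m_{M+1}$, keeping $\mathbf J$ fixed. In the limit $\eta\to0$, expression (16) is a quartic polynomial in $m_{M+1}^{-1/2}$. Its leading coefficient is

$$(\lambda+2\beta)\prod_j\varphi_j(M+1)\ne0.$$

All the required coefficients are therefore nonzero for all but finitely many values of $m_{M+1}$. Choose an allowed value close to $1$.

*Mechanical parameters.* Set $k_0=k_L$, $k_N=k_R$, and

$$k_n=-J_{n,n+1}\sqrt{m_nm_{n+1}}\quad(1\le n<N),\qquad \nu_n=m_nJ_{nn}-k_{n-1}-k_n .$$

These constants are positive for small $\sigma$ and $\eta$, and the leads have the stated homogeneity.

*Temperatures.* Proposition 1 gives $\omega_v\mu(I_v)\to T_v^*$ for the dark modes. For each bright mode, $\omega_j\mu(I_j)$ tends to the temperature of its bath. The right-hand side of Eq. (7) therefore tends to $T_L$ on the left lead and to $T_R$ on the right lead. On the interfacial site $n$ carrying $v$, it tends to

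$$\sum_{v'}\varphi^c_{v'}(n)^2\,T^*_{v'}=T_v^*+O(\sigma^2).$$

Choose $\sigma$ so that the last error is below $\delta/3$. Proposition 1 applies to every sequence of effective steady states. We can thus fix $\eta$ so that all effective steady states give temperatures within $2\delta/3$ of the targets. Lemma 2 completes the proof. ∎

### E. Proof of the Theorem

Let $[T_-,T_+]$ be the range of $\Theta$. For real $y$, evaluate Eq. (14) at $v(y)=(1-y)A+yB$. At $\Omega=1$,

$$\omega_{v(y)}=1,\qquad \frac1{T^*_{v(y)}}=\frac1{T_L}+y\Big(\frac1{T_R}-\frac1{T_L}\Big).$$

Since $T_L\ne T_R$, there is a compact interval of $y$ on which $T^*_{v(y)}$ is positive and covers a neighborhood of $[T_-,T_+]$.

Fix an irrational $\Omega$ sufficiently close to $1$. On the same interval, the numerator and denominator in Eq. (14) remain positive, and $T^*_{v(y)}$ is monotone and still covers $[T_-,T_+]$. Let $Y$ be the subinterval mapped onto $[T_-,T_+]$. It contains $0$ and $1$.

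For a large odd integer $\ell$, start a list with

$$A,\ B,\ 3A,\ 5A,\ \dots,\ \ell A.$$

Each multiple of $A$ is the previous multiple plus $A+A$. Continue with the vectors

$$\ell A+q(B-A)=\ell\,v(q/\ell),\qquad q\ne0,\quad q/\ell\in Y,$$

in order of increasing $|q|$. Each differs from an earlier member by $\pm(B-A)$, so the list is admissible. Its temperatures lie in $[T_-,T_+]$. For large $\ell$, they come within $\delta/2$ of every point of that interval.

The function $\Theta$ is continuous and attains each of these temperatures. For all large $N_c$, we can therefore give each member $v$ its own site $i$ with $|\Theta(i/N_c)-T_v^*|<\delta/2$.

For each remaining site, pick a member $v$ whose temperature is within $\delta/2$ of the target at that site. Append the smallest odd multiple of $v$ that is not yet on the list, and assign it to the site. This multiple has the same temperature as $v$. It equals the preceding odd multiple plus $v+v$, so the list remains admissible.

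Proposition 2, applied with accuracy $\delta/2$, gives Eq. (11) and the bounds in the leads. ∎

The same argument realizes any finite sequence of positive temperatures, to any accuracy, on consecutive interfacial sites. One chooses $[T_-,T_+]$ to contain the sequence and both bath temperatures, assigns suitable odd multiples to those sites, and places the initial list after them.

### F. A five-particle example

Let $T_L<T_R$ and $M=1$, and assign $A$, $2A-B$ and $B$ to the three interfacial sites. By Proposition 2, the profile can be made arbitrarily close to

$$(T_L,\ T_L,\ T^*,\ T_R,\ T_R),\qquad T^*=\frac{2-\Omega}{2/T_L-\Omega/T_R},\qquad0<\Omega<2.\tag{17}$$

As $\Omega$ varies, $T^*$ sweeps the whole interval $(0,T_L)$. For the bath temperatures of Ref. [6], $T_L=0.4$ and $T_R=0.6$, the choice $\Omega=\sqrt2$ gives $T^*\approx0.22$.

Replacing $2A-B$ by $2B-A$ gives

$$T^*=\frac{2\Omega-1}{2\Omega/T_R-1/T_L},\qquad\Omega>\frac{T_R}{2T_L},$$

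which sweeps $(T_R,\infty)$. Five particles thus suffice to approximate every temperature that Eq. (10) forbids. In particular, the inverted temperature step can exceed $T_R-T_L$ by any factor.

The mechanism behind Eq. (17) is the conversion of two $A$ phonons into one $B$ phonon and one localized phonon. The hot bath supplies $B$ phonons and drives this process backwards, which removes energy from the localized mode. The process is balanced when

$$\frac{2\omega_A}{T_L}=\frac{\omega_B}{T_R}+\frac{2\omega_A-\omega_B}{T^*}.$$

Localization prevents the baths from undoing this cooling through direct linear damping.

## IV. SUMMARY

We have determined which interfacial temperature profiles are possible in a quartic chain between two heat baths at different temperatures. A harmonic steady state stays between the bath temperatures. With arbitrarily weak anharmonicity, every positive continuous profile joining them can be approximated uniformly. Negative gradients of any size and stationary over-cooling arbitrarily close to zero are special cases. The localized modes responsible have the explicit temperatures (14), which do not depend on $\lambda$, $\beta$ or $\gamma$. In particular, the steady temperature profile obeys no general maximum principle.

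The result has three limitations. First, the interfaces are designed and use harmonic pinning, so we do not compute the profile for the particular parameters simulated in Ref. [6]. Second, friction and anharmonicity are taken small after the chain is fixed, and the proof gives no explicit threshold. Third, the steady-state statement requires $\beta>0$, although $\beta/\lambda$ may be arbitrarily small. For the pure $\phi^4$ chain, the result concerns averaging times from many damping times up to $e^{c_0/\varepsilon}$.
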